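\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\allowdisplaybreaks

\begin{document}
\title[Best constants in pointwise estimates]{Best constants in pointwise estimates of solutions to nonlinear integral equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grigor'yan and Verbitsky estimated solutions of $u\ge G(g(u)\,d\sigma)+h$ from below in terms of the constant $\fb$ in the weak maximum principle for the kernel $G$. We find the best constant in their estimates for every individual kernel, when $1/g$ is convex. It is the least $c$ in the quadratic inequality $(G\nu)^2\le 2c\,G(G\nu\,d\nu)$, and it lies between $\fb/2$ and $\fb$. The convexity assumption cannot be weakened.

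For $(-\Delta)^{\alpha/2}u=u^q\sigma+\mu$ in $\R^n$, $0<\alpha<n$, the best constant does not depend on $q>0$ or $\mu$, and is given by a minimum problem on the line. It equals $1$, as for the Laplacian, if and only if $\psi(\frac\alpha2)+\psi(\frac{n-\alpha}2)\le\psi(1)+\psi(\frac n2)$, where $\psi=\Gamma'/\Gamma$. This includes all orders $\alpha$ when $n\le7$, although the maximum principle fails for $\alpha>2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with pointwise bounds for non-negative solutions of the inequality
\begin{equation}\label{ineq}
u\ge G(g(u)\,d\sigma)+h\quad\text{in }\Omega,\qquad\text{where}\quad G\nu(x)=\int_\Omega G(x,y)\,d\nu(y).
\end{equation}
Throughout, $\Omega$ is a measurable space, the kernel $G\colon\Omega\times\Omega\to[0,+\infty]$ is jointly measurable, and all measures are non-negative and $\sigma$-finite. The model problem is
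\begin{equation}\label{pde}
(-\Delta)^{\frac\alpha2}u=u^q\sigma+\mu,\qquad 0<\alpha<n,
\end{equation}
for which $G$ is Green's function and $h=G\mu$.

Let $\fb=\fb(G)$ be the infimum of all $c>0$ such that, for every measure $\nu$,
\begin{equation}\label{wmp}
G\nu\le1\ \ \nu\text{-a.e.}\quad\Longrightarrow\quad G\nu\le c\ \text{ wherever }G\nu<\infty .
\end{equation}
On a locally compact space with countable base, the usual \emph{weak maximum principle} with constant $c$ implies \eqref{wmp}, by inner regularity.

Let $g\colon[1,\infty)\to(0,\infty)$ be continuous and non-decreasing, with $g(\infty)$ defined as a limit, and put $F(t)=\int_1^t ds/g(s)$. Grigor'yan and Verbitsky \cite[Theorem 1.1]{GV2} proved that, under the weak maximum principle with constant $c$, solutions of \eqref{ineq} with $h=1$ satisfy
\begin{equation}\label{est}
G\sigma(x)<c\,F(\infty),\qquad u(x)\ge1+c\Big[F^{-1}\big(c^{-1}G\sigma(x)\big)-1\Big]
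\end{equation}
wherever $u(x)<\infty$. These estimates get stronger as $c$ decreases. We ask for the least $c$ that works for a given kernel.

The answer is given by the \emph{quadratic inequality}
\begin{equation}\label{Q}
[G\nu(x)]^2\le2c\;G(G\nu\,d\nu)(x)\qquad\text{for all $\nu$ and $x$ with }G\nu(x)<\infty .
\end{equation}
Denote by $\fc=\fc(G)$ the infimum of all $c>0$ for which \eqref{Q} holds. One always has $\fb/2\le\fc\le\fb$ (Lemma \ref{compare}). The main result for $h=1$ is as follows.

\begin{theorem}\label{T1}
Let $g$ be as above, let $1/g$ be convex, and let $0<c<\infty$.

$(i)$ Suppose that $c\ge\fc$ and that $u\ge1$ satisfies
\begin{equation}\label{h1}
u\ge G(g(u)\,d\sigma)+1
\end{equation}
$\sigma$-a.e. Then \eqref{est} holds at each point $x$ where \eqref{h1} holds and $u(x)<\infty$.

$(ii)$ Conversely, suppose that $g$ is non-constant and $g'(1)<\infty$. If \eqref{est} holds on $\{u<\infty\}$ for all $\sigma$ and all solutions of $u=G(g(u)\,d\sigma)+1$, then $c\ge\fc$.
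\end{theorem}

The theorem covers $g(t)=t^q$ for all $q>0$, and $g(t)=e^t$, with the same best constant. The class of nonlinearities cannot be enlarged: there is a kernel with $\fc=1$ for which \eqref{est} with $c=1$ fails for \emph{every} $g$ such that $1/g$ is not convex (Example \ref{ex}). Moreover, for no kernel does a constant $c<\fb$ serve all monotone $g$ (Remark \ref{allg}).

For a measurable $h\colon\Omega\to(0,+\infty]$, let $\fc_h$ be the constant $\fc$ of the kernel
\[
G^h(x,y)=\frac{G(x,y)}{h(x)}\qquad\text{on }\ \Omega_h=\{h<\infty\}.
\]
Thus $\fc_h\le\fb(G^h)$, and $\fb(G^h)$ is the constant in the weak domination principle for $h$. The next theorem improves \cite[Theorem 1.2]{GV2} accordingly.

\begin{theorem}\label{T2}
Let $0<c<\infty$ and $c\ge\fc_h$. Suppose that $u\ge0$ satisfies
\[
u\ge G(u^qd\sigma)+h\quad(q>0),\qquad\text{or}\qquad u+G(u^qd\sigma)\le h\quad(q\le-1),
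\]
$\sigma$-a.e.\ and at a point $x$ where $u$ and $h$ are finite. Put $S=G(h^qd\sigma)(x)/h(x)$.

If $q>0$, $q\ne1$, then
\[
u(x)\ge h(x)\Big\{1+c\Big[\Big(1+\frac{(1-q)S}{c}\Big)^{\frac1{1-q}}-1\Big]\Big\},
\]
and $S<\frac c{q-1}$ when $q>1$. If $q=1$, then $u(x)\ge h(x)\big[1+c(e^{S/c}-1)\big]$.

If $q\le-1$, then $S\le\frac c{1-q}$ and
\[
u(x)\le h(x)\Big\{1-c\Big[1-\Big(1-\frac{(1-q)S}{c}\Big)^{\frac1{1-q}}\Big]\Big\}.
\]
For each fixed $G$, $h$ and $q$, the statement is false if $0<c<\fc_h$.
\end{theorem}

The range $-1<q<0$ has to be excluded, again by Example \ref{ex}.

Recall that a symmetric kernel $G>0$ is \emph{quasi-metric} with constant $\varkappa\ge\frac12$ if $d=1/G$ satisfies $d(y,z)\le\varkappa[d(x,y)+d(x,z)]$.

\begin{theorem}\label{T3}
If $G$ is quasi-metric with constant $\varkappa$, then $\fc\le\varkappa$, and $\fc_h\le2\varkappa^2$ for every potential $h=G\mu$, $\mu\neq0$.
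\end{theorem}

The corresponding constants in \cite[Sec.~4]{GV2} are $2\varkappa$ and, for continuous kernels, $8\varkappa^3$. In particular, if $1/G$ is a metric, then Theorem \ref{T1} holds with $c=1$.

For equation \eqref{pde} in $\R^n$ we determine the best constant in the whole range of $\alpha$. Let $d\theta$ be the normalized measure on the unit sphere $\Sp\subset\R^n$, fix $e_1\in\Sp$, and set
\begin{equation}\label{H}
V(\tau)=\int_\Sp|e_1-e^\tau\theta|^{\alpha-n}d\theta,\qquad H(\tau)=V(\tau)+V(-\tau).
\end{equation}

\begin{theorem}\label{T4}
Let $G(x,y)=|x-y|^{\alpha-n}$ on $\R^n$, $0<\alpha<n$. Let $h=G\mu+\gamma$, where $\mu$ is a Radon measure, $\gamma\ge0$ is a constant, $h\not\equiv0$ and $h\not\equiv\infty$. Then $\fc_h=\fc$, and
\begin{equation}\label{var}
\frac1\fc=\inf_\pi\iint H(t-t')\,d\pi(t)\,d\pi(t'),
\end{equation}
where $\pi$ runs over the probability measures on $\R$.

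$(i)$ We have $\fc\ge1$, with equality if and only if
\begin{equation}\label{D}
D:=\psi(1)+\psi\Big(\frac n2\Big)-\psi\Big(\frac\alpha2\Big)-\psi\Big(\frac{n-\alpha}2\Big)\ge0,\qquad\psi=\frac{\Gamma'}\Gamma .
\end{equation}
This condition holds whenever $n\le7$, or $\alpha\le2$, or $\alpha\ge n-2$.

$(ii)$ Let $\alpha>2$. Then $\fc<\fb$. A point mass is extremal in \eqref{var} if and only if $(\alpha-4)(n-\alpha-2)\ge4$, and in that case
\begin{equation}\label{closed}
\fc=\frac\fb2=\frac{\Gamma(\frac\alpha2)\,\Gamma(\frac{n+\alpha}2-1)}{2\,\Gamma(\frac n2)\,\Gamma(\alpha-1)} .
\end{equation}
\end{theorem}

These constants do not depend on the normalization of $G$. For instance, if $n\le7$ and $q>1$, then for every $0<\alpha<n$ a solution of \eqref{pde}, understood in the integral form, can be finite at $x$ only if
\[
G\big((G\mu)^qd\sigma\big)(x)<\frac1{q-1}\,G\mu(x)\qquad(\mu\ne0).
\]
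For $(-\Delta)^m$, parts $(i)$ and $(ii)$ give $\fc$ explicitly except when $m=2$, $n\ge8$, or $m=3$, $n=9$. Outside the two explicit ranges we have no closed form for the infimum in \eqref{var}, but it is easy to estimate. For $\Delta^2$ in $\R^8$ one gets $\frac{27}{26}\le\fc\le\frac{27}{25}$, whereas $\fb\ge2$ (Remark \ref{last}).

The necessary condition with the constant $\frac1{q-1}$ is due to Brezis and Cabr\'e \cite{BC} for the Laplacian. The estimates with $c=1$ were proved in \cite{GV1} for second order operators, and in \cite{GV2} for $\alpha\le2$. Quasi-metric kernels were treated, without sharp constants, in \cite{KV} for $q>1$ and in \cite{FNV} for $q=1$. Later work, such as \cite{V} and \cite{SHS}, relies on the weak maximum principle, with the constant $2\varkappa$ from \cite{QV} in the quasi-metric case. We do not know of an earlier improvement on $\fb$ in \eqref{est}.

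Inequality \eqref{Q} with $c=\fb$ appears in \cite[Remark 2.6]{GV2} as a consequence of the maximum principle. For Riesz kernels and \emph{signed} $\nu$, inequality \eqref{Q} with $c=1$ is a form of Maz'ya's positivity with the weight of the fundamental solution, which he introduced for the Wiener test. For $(-\Delta)^m$, $m\ge2$, this property holds exactly when $n=2m+1$, $n=2m+2$ or $(m,n)=(2,7)$; see \cite{M}. Eilertsen \cite{E} proved it for $\alpha\le2$ and for $\alpha\ge n-2$, and disproved it on an interval of $\alpha$ for each $n\ge8$. The Fourier analysis in $\log|x|$ in Sec.~\ref{S6}, including the low-frequency obstruction behind \eqref{D}, follows ideas of these works.

When $D<0$ the quadratic form in \eqref{Q} is indefinite, so the positivity of $\nu$ has to be used. We obtain \eqref{var} from a coupling of random points on the sphere (Sec.~\ref{S5}).

\section{The quadratic inequality and convex functions of potentials}\label{S2}

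We write $\nu_E$ for the restriction of $\nu$ to $E$, and use the convention $0\cdot\infty=0$.

\begin{rmk}\label{red}
(a) It suffices to verify \eqref{Q} for finite measures $\nu$ such that $G\nu$ is bounded $\nu$-a.e. Indeed, monotone convergence reduces \eqref{Q} to finite measures. If the right-hand side is finite, then $\{G\nu=\infty\}$ is a null set for $G(x,y)\,d\nu(y)$. Hence the restrictions $\nu_j$ of $\nu$ to $\{G\nu\le j\}$ satisfy $G\nu_j(x)\uparrow G\nu(x)$, and \eqref{Q} for all $\nu_j$ implies \eqref{Q} for $\nu$.

(b) The constant $\fc$ does not change if $G(x,y)$ is multiplied by a positive finite measurable function of $y$, which can be absorbed in $\nu$. It does not increase if $G$ is restricted to a measurable subset of $\Omega$.

(c) We have $\fc\le c$ if
\begin{equation}\label{3G}
G(x,y)G(x,z)\le c\,[G(x,y)G(y,z)+G(x,z)G(z,y)]
\end{equation}
whenever $G(x,y)$ and $G(x,z)$ are finite. To see this, integrate against $d\nu(y)\,d\nu(z)$.
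\end{rmk}

In the next two proofs, given $\nu$ and $x$ with $G\nu(x)<\infty$, we put
\[
w=G\nu,\qquad d\omega(y)=G(x,y)\,d\nu(y),\qquad m=\omega(\Omega)=G\nu(x).
\]
Then \eqref{Q} reads $m^2\le2c\int w\,d\omega$.

\begin{lemma}\label{compare}
For every kernel, $\fc\le\fb\le2\fc$.
\end{lemma}

\begin{proof}
Assume \eqref{wmp}. Applying it to $t^{-1}\nu_{\{w\le t\}}$ gives $\omega\{w\le t\}\le ct$ for $t>0$. Hence
\[
\int w\,d\omega\ge\int_0^\infty(m-ct)_+\,dt=\frac{m^2}{2c}.
\]
Conversely, if \eqref{Q} holds and $w\le1$ $\nu$-a.e., then $m^2\le2cm$.
\end{proof}

The following lemma takes the place of the iteration scheme of \cite{GV2}. Its first part is a majorization argument of Hardy--Littlewood--P\'olya type.

\begin{lemma}\label{key}
Let $\phi\colon(0,\infty)\to[0,\infty)$ be convex and non-increasing, and extend it to $[0,\infty]$ by taking limits. Let $0<c<\infty$.

$(i)$ If $c\ge\fc$, then, whenever $G\nu(x)<\infty$,
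\begin{equation}\label{conv}
G\big(\phi(G\nu)\,d\nu\big)(x)\le\int_0^{G\nu(x)}\phi(t/c)\,dt .
\end{equation}

$(ii)$ Suppose that $\phi(0)<\infty$ and $-\infty<\phi'(0)<0$. If \eqref{conv} holds whenever $G\nu\le\frac12$ both $\nu$-a.e.\ and at $x$, then $c\ge\fc$.
\end{lemma}

\begin{proof}
$(i)$ Fix $s>0$ and let $E=\{w<s\}$. By \eqref{Q} for the measure $\nu_E$,
\[
\int_Ew\,d\omega\ge G(G\nu_E\,d\nu_E)(x)\ge\frac{\omega(E)^2}{2c}.
\]
Therefore
\[
\int(s-w)_+\,d\omega\le s\,\omega(E)-\frac{\omega(E)^2}{2c}=\int_0^{\omega(E)}\Big(s-\frac tc\Big)dt\le\int_0^m\Big(s-\frac tc\Big)_+dt .
\]
This is \eqref{conv} for $\phi(t)=(s-t)_+$. For constant $\phi$, \eqref{conv} is an equality. The general case follows from Tonelli's theorem and the representation
\[
\phi(t)=\phi(\infty)+\int_{(0,\infty)}(s-t)_+\,d\phi'(s),\qquad0\le t\le\infty,
\]
in which $d\phi'$ is a non-negative measure.

$(ii)$ By Remark \ref{red}(a), we may take $w$ bounded $\nu$-a.e. For small $\varepsilon>0$, inequality \eqref{conv} for $\varepsilon\nu$ gives
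\[
\int\frac{\phi(\varepsilon w)-\phi(0)}\varepsilon\,d\omega\le\int_0^m\frac{\phi(\varepsilon t/c)-\phi(0)}\varepsilon\,dt .
\]
As $\varepsilon\to0$ we obtain $\phi'(0)\int w\,d\omega\le\phi'(0)\,m^2/(2c)$, which is \eqref{Q}.
\end{proof}

\section{Nonlinearities with convex reciprocal}\label{S3}

\begin{lemma}\label{transfer}
Let $\phi$ and $c$ be as in Lemma \ref{key}$(i)$. Suppose that $f\colon\Omega\to[0,\infty]$ satisfies $f\,\phi(G(f\,d\sigma))\ge1$ $\sigma$-a.e.\ on $\{f<\infty\}$. If $G(f\,d\sigma)(x)\le m<\infty$, then
\[
G\sigma(x)\le\int_0^m\phi(t/c)\,dt .
\]
\end{lemma}

\begin{proof}
Put $d\nu=1_{\{f<\infty\}}f\,d\sigma$. The set $\{f=\infty\}$ is null for $G(x,y)\,d\sigma(y)$, and $\phi(G\nu)\ge\phi(G(f\,d\sigma))$. Hence $G\sigma(x)\le G(\phi(G\nu)\,d\nu)(x)$, and \eqref{conv} applies.
\end{proof}

Note that \eqref{Q} has been used only at the point $x$, and only for measures absolutely continuous with respect to $\sigma$.

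\begin{proof}[Proof of Theorem \ref{T1}]
Put $\phi(t)=1/g(1+t)$. For $1\le u(x)<\infty$, the pair of estimates \eqref{est} is equivalent to
\begin{equation}\label{est2}
G\sigma(x)\le c\,F\Big(1+\frac{u(x)-1}c\Big)=\int_0^{u(x)-1}\phi(t/c)\,dt .
\end{equation}
Part $(i)$ is thus Lemma \ref{transfer} with $f=g(u)$ and $m=u(x)-1$. Its hypothesis holds because $g(u)\ge g(1+G(f\,d\sigma))$ $\sigma$-a.e.

For $(ii)$, let $G\nu\le\frac12$ $\nu$-a.e.\ and at $x$. Set $u=1+G\nu$ and $d\sigma=\phi(G\nu)\,d\nu$. Then $u=G(g(u)\,d\sigma)+1$ in $\Omega$, and \eqref{est2} becomes \eqref{conv}. We have $\phi'(0)<0$ since $\phi$ is convex, non-increasing and non-constant, and $\phi'(0)>-\infty$ since $g'(1)<\infty$. Lemma \ref{key}$(ii)$ gives $c\ge\fc$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
On $\Omega_h$ put $v=u/h$ and $d\tilde\sigma=h^qd\sigma$. The set $\{h=\infty\}$ does not contribute to $G(h^qd\sigma)(x)$. For $q<0$ this is clear, and for $q>0$ it follows from $G(h^qd\sigma)(x)\le u(x)<\infty$. Hence $S=G^h\tilde\sigma(x)$.

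If $q>0$, then $v\ge G^h(v^qd\tilde\sigma)+1$, and we apply Theorem \ref{T1} to $G^h$ and $g(t)=t^q$. Here $F^{-1}(t)=(1+(1-q)t)^{1/(1-q)}$ for $q\neq1$, and $F^{-1}(t)=e^t$ for $q=1$.

If $q\le-1$, then $v+G^h(v^qd\tilde\sigma)\le1$, and $\phi(t)=(1-t)_+^{-q}$ is convex. Lemma \ref{transfer} with $f=v^q$ gives
\[
S\le\int_0^{1-v(x)}\phi(t/c)\,dt=\frac c{1-q}\Big[1-\Big(1-\frac{1-v(x)}c\Big)_+^{1-q}\Big],
\]
which is equivalent to the two asserted inequalities.

To prove optimality, let $\nu$ be a measure on $\Omega_h$ with $G^h\nu\le\frac12$ $\nu$-a.e.\ and at $x\in\Omega_h$. Take $u=h+G\nu$ if $q>0$, and $u=(h-G\nu)_+$ on $\Omega_h$ if $q\le-1$. Let $d\sigma=u^{-q}d\nu$. The asserted estimates then become \eqref{conv} for $G^h$, with $\phi(t)=(1+t)^{-q}$ or $\phi(t)=(1-t)_+^{-q}$, respectively. By Lemma \ref{key}$(ii)$, they force $c\ge\fc_h$.
\end{proof}

The homogeneous estimate \cite[Theorem 1.3]{GV2} improves in the same way.

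\begin{cor}
Let $0<q<1$ and $0<\fc<\infty$. If $u>0$ and $u\ge G(u^qd\sigma)$ in $\Omega$, then
\[
u\ge(1-q)^{\frac1{1-q}}\,\fc^{-\frac q{1-q}}\,(G\sigma)^{\frac1{1-q}}\quad\text{in }\Omega .
\]
\end{cor}

\begin{proof}
Where $u(x)<\infty$, use Lemma \ref{transfer} with $f=u^q$, $\phi(t)=t^{-q}$ and $m=u(x)$.
\end{proof}

\begin{example}\label{ex}
On $\Omega=[0,\infty)$ let $G(x,y)$ equal $1$, $\frac12$ or $0$ according as $y<x$, $y=x$ or $y>x$. Since $G\le1$ and $G(y,z)+G(z,y)=1$, \eqref{3G} holds with $c=1$. The measure $2\delta_0$ shows that $\fb\ge2$. By Lemma \ref{compare}, $\fc=1$ and $\fb=2$.

Let $g$ be any positive continuous non-decreasing function for which \eqref{est} holds with $c=1$, and let $\phi(t)=1/g(1+t)$. For $p\ge0$ and $r>0$, take
\[
d\nu=1_{[0,p]}\,dy+r\,d\delta_p,\qquad u=1+G\nu,\qquad d\sigma=\phi(G\nu)\,d\nu .
\]
At a point $x>p$, \eqref{est2} says that
\[
r\,\phi\Big(p+\frac r2\Big)\le\int_p^{p+r}\phi(t)\,dt .
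\]
A continuous function with this sub-mean value property is convex. So $1/g$ must be convex.

Likewise, take $p+r<1$, $u=1-G\nu$ and $d\sigma=u^{-q}d\nu$. For $-1<q<0$ the function $\phi(t)=(1-t)^{-q}$ is strictly concave on $[0,1]$, so the last estimate of Theorem \ref{T2} fails with $c=\fc$.
\end{example}

\begin{rmk}\label{allg}
Let $G$ be any kernel, and suppose that \eqref{est} holds for $g(t)=\max(1,t-1)$. Then $c\ge\fb$. Indeed, if $G\sigma\le1$ $\sigma$-a.e., then $u=1+G\sigma$ solves \eqref{h1}. For $m=G\sigma(x)<\infty$, \eqref{est2} gives $m\le\int_0^m\min(1,c/t)\,dt$, that is, $m\le c$.
\end{rmk}

\section{Superposition of data and quasi-metric kernels}\label{S4}

The inequality $\fc_h\le c$ means that
\begin{equation}\label{Qh}
\frac{[G\nu(x)]^2}{h(x)}\le2c\;G\Big(\frac{G\nu}h\,d\nu\Big)(x)
\end{equation}
for all measures $\nu$ on $\Omega_h$ and all $x\in\Omega_h$ with $G\nu(x)<\infty$. We show that the functions $h$ with this property form a convex cone. The analogous reduction of the domination principle to point masses goes back to Ninomiya; see \cite[Lemma 4.6]{GV2}. The proof below is different, and needs neither symmetry nor continuity of $G$.

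\begin{lemma}\label{cone}
Let $(P,\mu)$ be a measure space with $\mu\ne0$, and let $h_p(y)\in(0,\infty]$ be jointly measurable in $(p,y)\in P\times\Omega$. If $0<c<\infty$ and $\fc_{h_p}\le c$ for all $p$, then $\fc_h\le c$ for $h=\int_Ph_p\,d\mu(p)$.
\end{lemma}

\begin{proof}
Fix $\nu$ and $x$ as in \eqref{Qh}, and $0<\varepsilon<1$. By Remark \ref{red}(a), we may assume that $\nu$ is finite and $G\nu<\infty$ $\nu$-a.e.

Suppose first that $h=h_1+h_2$. Let $\chi\colon\R\to[0,1]$ be continuous, equal to $0$ on $(-\infty,-\varepsilon]$ and to $1$ on $[\varepsilon,\infty)$. On the closed convex set $\mathcal B=\{f\in L^2(\nu):0\le f\le1\}$ define
\[
Tf=\chi(v_2-v_1),\qquad v_i=\frac{G\nu_i}{h_i},\qquad d\nu_1=f\,d\nu,\quad d\nu_2=(1-f)\,d\nu .
\]
Let $f_j\to f$ weakly in $\mathcal B$. The $f_j$ are uniformly bounded, and $G(y,\cdot)\in L^1(\nu)$ for $\nu$-a.e.\ $y$. Hence $G(f_j\,d\nu)\to G(f\,d\nu)$ $\nu$-a.e., and so $Tf_j\to Tf$ in $L^2(\nu)$. Thus $T\colon\mathcal B\to\mathcal B$ is continuous and compact, and by Schauder's theorem it has a fixed point $f$.

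For this $f$, we have $\nu$-a.e.\ that $v_1<v_2+\varepsilon$ where $f>0$, and $v_2<v_1+\varepsilon$ where $f<1$. Since $\min(v_1,v_2)\le G\nu/h$, it follows that $v_i\le G\nu/h+\varepsilon$ $\nu_i$-a.e. By the Cauchy--Schwarz inequality and \eqref{Qh} for $h_1$ and $h_2$,
\begin{align*}
\frac{[G\nu(x)]^2}{h(x)}&\le\sum_{i=1}^2\frac{[G\nu_i(x)]^2}{h_i(x)}\le2c\sum_{i=1}^2G(v_i\,d\nu_i)(x)\\
&\le2c\;G\Big(\frac{G\nu}h\,d\nu\Big)(x)+2c\,\varepsilon\,G\nu(x).
\end{align*}
Letting $\varepsilon\to0$ proves the lemma for two summands, and hence for finite sums.

Multiplying $h_p$ by a positive constant does not change $\fc_{h_p}$, so in the general case we may assume that $\mu$ is a probability measure. By the strong law of large numbers and Fubini's theorem, there are $p_1,p_2,\dots$ such that $h^{(N)}=\frac1N\sum_{i\le N}h_{p_i}$ tends to $h$ at $x$ and $\nu$-a.e. Let $E_N=\{(1-\varepsilon)h\le h^{(N)}<\infty\}$. Then \eqref{Qh} for $h^{(N)}$ and $\nu_{E_N}$ yields
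\[
\frac{[G\nu_{E_N}(x)]^2}{h^{(N)}(x)}\le\frac{2c}{1-\varepsilon}\;G\Big(\frac{G\nu}h\,d\nu\Big)(x).
\]
By dominated convergence, $G\nu_{E_N}(x)\to G\nu(x)$. It remains to let $N\to\infty$ and $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The quasi-triangle inequality gives \eqref{3G} with $c=\varkappa$, so $\fc\le\varkappa$. Next we check the Ptolemy inequality (cf.\ \cite[Lemma 2.2]{FNV}) in the form
\begin{equation}\label{ptol}
d(y,z)\,d(x,p)\le2\varkappa^2\,[d(x,y)\,d(z,p)+d(x,z)\,d(y,p)].
\end{equation}
By symmetry, assume that $r=d(x,y)$ is the least of the four distances on the right. Put $A=d(x,z)$ and $B=d(y,p)$. Since $(A-r)(B-r)\ge0$, the left-hand side is at most $\varkappa^2(r+A)(r+B)\le2\varkappa^2(r^2+AB)$, and \eqref{ptol} follows.

Let $h_p=G(\cdot,p)$. Dividing \eqref{ptol} by $d(x,p)\,d(y,p)\,d(z,p)$, we see that $G(x,y)/(h_p(x)h_p(y))$ is quasi-metric on $\Omega_{h_p}$ with constant $2\varkappa^2$. By the first assertion and Remark \ref{red}(b), $\fc_{h_p}\le2\varkappa^2$. Now apply Lemma \ref{cone}.
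\end{proof}

\section{Riesz kernels and radial measures}\label{S5}

From now on $G(x,y)=|x-y|^{\alpha-n}$ on $\R^n$, and
\[
a=\frac{n-\alpha}2,\qquad b=\frac\alpha2,\qquad d=n-1 .
\]

\begin{lemma}\label{indep}
If $h$ is as in Theorem \ref{T4}, then $\fc_h=\fc$.
\end{lemma}

\begin{proof}
Let $h_p=G(\cdot,p)$, and let $x^*$ be the inversion of $x$ in the unit sphere centered at $p$. Then $G^{h_p}(x,y)=G(x^*,y^*)\,|y-p|^{-2a}$, so $\fc_{h_p}\le\fc$ by Remark \ref{red}(b). Lemma \ref{cone}, with one extra point in $P$ for the constant function, gives $\fc_h\le\fc$.

For the converse, recall that $h$ is positive, lower semicontinuous, and finite Lebesgue-a.e. After a translation, $h(0)<\infty$. It suffices to check \eqref{Q} at $x=0$ for finite measures $\nu$ with compact support in $\R^n\setminus\{0\}$. This inequality is invariant under orthogonal maps and dilations. By Fubini's theorem, the image of $\nu$ under a suitable map of this kind is carried by $\{(1-\varepsilon)h(0)<h<\infty\}$. For that image, \eqref{Qh} gives \eqref{Q} with the constant $c/(1-\varepsilon)$. Hence $\fc\le\fc_h$.
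\end{proof}

Take $x=0$ in \eqref{Q}, and put $d\omega=|y|^{-2a}d\nu$. Then $G\nu(0)$ is the mass of $\omega$, and
\[
2\,G(G\nu\,d\nu)(0)=\iint\frac{|y|^{2a}+|z|^{2a}}{|y-z|^{2a}}\,d\omega(y)\,d\omega(z).
\]
In the coordinates $y=e^t\theta$, $z=e^{t'}\theta'$, $\tau=t-t'$, this shows that
\begin{equation}\label{energy}
\frac1\fc=\inf_\omega\iint\mathcal H\,d\omega\,d\omega,\qquad\mathcal H=\frac{2\cosh a\tau}{(2\cosh\tau-2\,\theta\cdot\theta')^a},
\end{equation}
where $\omega$ runs over the probability measures on $\R\times\Sp$. The mean of $\mathcal H$ over $\theta$ is $H(\tau)$. Denote the infimum in \eqref{var} by $\lambda$. Taking $d\omega=d\pi(t)\,d\theta$, we get
\begin{equation}\label{easy}
1/\fc\le\lambda .
\end{equation}

To prove the opposite inequality, assume in the rest of this section that $\alpha>2$. Then $d\ge2$ and $2a<d$. Under $d\theta$, the variable $s=\theta\cdot\theta'$ has density proportional to $(1-s^2)^{d/2-1}$. For $|\rho|\le1$ put
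\[
M_\rho(s)=\frac{(1-\rho s)^{-a}}{Z(\rho)},\qquad Z(\rho)=\int_\Sp(1-\rho\,\theta\cdot e_1)^{-a}d\theta .
\]
The function $Z$ is finite, continuous, even and convex, so $1\le Z\le Z(1)$. Moreover,
\begin{equation}\label{factor}
\mathcal H=H(\tau)\,M_{1/\cosh\tau}(\theta\cdot\theta').
\end{equation}

\begin{lemma}\label{coupling}
Let $(\rho_{ij})_{i,j=1}^N$ be a symmetric positive semidefinite matrix with all $|\rho_{ij}|<1$. Then there exist random points $X_1,\dots,X_N\in\Sp$, each uniformly distributed, such that for $i\ne j$ the pair $(X_i,X_j)$ has the law $M_{\rho_{ij}}(\theta\cdot\theta')\,d\theta\,d\theta'$.
\end{lemma}

The joint law will be an invariant measure of $N$ correlated Brownian motions on $\Sp$. Generators of this type are familiar from isotropic stochastic flows \cite{LR}, but no result of that theory is needed.

\begin{proof}
Define $T_0=1$ and, for $l\ge0$,
\[
k_l=\frac{a\,T_l}{d+l},\qquad T_{l+1}=T_l-k_l .
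\]
Since $a<d$, we have $k_l>0$ and $\sum k_l\le1$. For $|z|<1$, the series $k(z)=\sum k_lz^l$ and $T(z)=\sum T_lz^l$ satisfy $1-zk=(1-z)T$ and $aT=(zk)'+(d-1)k$. Consequently,
\begin{equation}\label{kode}
\frac{\partial}{\partial z}\Big[(1-zk(z))(1-z)^{-a}\Big]=(d-1)\,k(z)\,(1-z)^{-a}.
\end{equation}

For $(\theta_1,\dots,\theta_N)$ in the product $\Sp^N$ of $N$ spheres, put
\[
K_{ij}=\rho_{ij}\,k(\rho_{ij}\,\theta_i\cdot\theta_j)\quad(i\ne j),\qquad K_{ii}=1 .
\]
If the first formula were used on the diagonal too, the matrix would be positive semidefinite by Schur's product theorem, with diagonal entries less than $1$. Hence $(K_{ij})$ is positive semidefinite. Let $\nabla^i_1,\dots,\nabla^i_n$ be the Cartesian components of the spherical gradient in $\theta_i$, and set
\[
\mathcal L=\sum_{i,j=1}^NK_{ij}\sum_{l=1}^n\nabla^i_l\nabla^j_l .
\]
At a maximum point of $f\in C^\infty(\Sp^N)$ we have $\mathcal Lf\le0$. So the range of $\mathcal L$ does not meet the open cone of strictly positive functions in $C(\Sp^N)$. By the Hahn--Banach theorem, there is a probability measure $\Pi$ on $\Sp^N$ with $\int\mathcal Lf\,d\Pi=0$ for all smooth $f$. The operator $\mathcal L$ commutes with the diagonal action of $O(n)$, so by averaging we can make $\Pi$ invariant under this action.

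Let $(X_1,\dots,X_N)$ have the law $\Pi$, and fix $i\ne j$. By invariance, $X_i$ is uniform, and the law of $(X_i,X_j)$ is determined by the law $\eta$ of $s=X_i\cdot X_j$. Write
\[
\rho=\rho_{ij},\qquad K(s)=\rho\,k(\rho s),\qquad A(s)=1-sK(s),
\]
and note that $A>0$ on $[-1,1]$. For a smooth function $f$ of $s=\theta_i\cdot\theta_j$, the identity $\nabla^is=\theta_j-s\theta_i$ gives
\begin{align*}
\sum_l\nabla^i_l\nabla^i_lf&=(1-s^2)f''-d\,s\,f',\\
\sum_l\nabla^i_l\nabla^j_lf&=-s(1-s^2)f''+(d-1+s^2)f'.
\end{align*}
Thus $\frac12\mathcal Lf=(1-s^2)Af''+Bf'$, where $B=-d\,s\,A+(d-1)(1-s^2)K$, and
\begin{equation}\label{stat}
\int\big[(1-s^2)Af''+Bf'\big]\,d\eta=0\qquad\text{for all }f\in C^\infty(\R).
\end{equation}

By \eqref{kode}, $(AM_\rho)'=(d-1)KM_\rho$. Hence
\[
\big[(1-s^2)Af''+Bf'\big]\,M_\rho\,(1-s^2)^{\frac d2-1}=\Big(AM_\rho\,(1-s^2)^{\frac d2}f'\Big)' .
\]
So \eqref{stat} also holds for the probability measure $\eta_0$ with density proportional to $M_\rho(s)(1-s^2)^{d/2-1}$.

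On $(-1,1)$, \eqref{stat} implies $((1-s^2)A\eta)'=B\eta$ in the sense of distributions. This first order equation has a one-dimensional space of solutions. Therefore $\eta-C\eta_0$ is supported in $\{-1,1\}$ for some constant $C$. Since $B(\pm1)\ne0$ and the values $f'(\pm1)$ are arbitrary, \eqref{stat} forces $\eta-C\eta_0=0$. Thus $\eta=\eta_0$.
\end{proof}

\begin{lemma}\label{radial}
If $\alpha>2$, then $1/\fc=\lambda$.
\end{lemma}

\begin{proof}
The function $H$ is continuous and tends to $1$ at $\pm\infty$. For $0<\delta<1$, the kernel $\mathcal H_\delta=H(\tau)\,M_{\delta/\cosh\tau}(\theta\cdot\theta')$ is therefore bounded and continuous.

Let $f\ge0$ be continuous on $\R\times\Sp$ and supported in $I\times\Sp$, where $I$ is a bounded interval. Let $t_1,\dots,t_N$ be the midpoints of a partition of $I$ into $N$ equal parts. The function $1/\cosh$ has a positive Fourier transform, so Lemma \ref{coupling} applies to $\rho_{ij}=\delta/\cosh(t_i-t_j)$. The definition of $\lambda$, applied to the measure $\sum_if(t_i,X_i)\,\delta_{t_i}$, gives
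\[
\sum_{i,j}H(t_i-t_j)\,f(t_i,X_i)\,f(t_j,X_j)\ge\lambda\Big(\sum_if(t_i,X_i)\Big)^2 .
\]
Take expectations, use $\mathbb E\,Y^2\ge(\mathbb E\,Y)^2$ on the right, and multiply by $(|I|/N)^2$. The terms with $i=j$ contribute $O(1/N)$, and the other terms form a Riemann sum. As $N\to\infty$ we obtain
\[
\iint\mathcal H_\delta\,d\omega\,d\omega\ge\lambda\,\omega(\R\times\Sp)^2
\]
for $d\omega=f\,dt\,d\theta$. By weak approximation, the same is true for every probability measure $\omega$.

Since $1-\delta\rho s\ge\delta(1-\rho s)$, \eqref{factor} shows that $\mathcal H_\delta\le\delta^{-a}Z(1)\,\mathcal H$. Also $\mathcal H_\delta\to\mathcal H$ pointwise as $\delta\to1$. If the integral in \eqref{energy} is finite, it is thus at least $\lambda$, by dominated convergence. Together with \eqref{easy}, this proves the lemma.
\end{proof}

\section{The minimum problem on the line}\label{S6}

\begin{lemma}\label{fourier}
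For $0<\alpha<n$, we have $H-1\in L^1(\R)$ and $\int_\R(H-1)\,d\tau=D$. If $D\ge0$, then the Fourier transform of $H-1$ is non-negative.
\end{lemma}

\begin{proof}
The composition formula of M.~Riesz (see \cite[Ch.~I, \S1]{L}) states that, for $0<\operatorname{Re}\zeta<a$,
\[
\int_{\R^n}|e_1-y|^{-2a}|y|^{2\zeta-n}dy=\pi^{\frac n2}\,\frac{\Gamma(b)\,\Gamma(\zeta)\,\Gamma(a-\zeta)}{\Gamma(a)\,\Gamma(b+\zeta)\,\Gamma(a+b-\zeta)} .
\]
In polar coordinates this becomes
\[
\int_\R\big(V-1_{(-\infty,0)}\big)e^{2\zeta\tau}d\tau=\frac{R(\zeta)-1}{2\zeta},
\]
where
\[
R(\zeta)=\frac{\Gamma(b)\,\Gamma(a+b)\,\Gamma(1+\zeta)\,\Gamma(a-\zeta)}{\Gamma(a)\,\Gamma(b+\zeta)\,\Gamma(a+b-\zeta)} .
\]
The function $V-1_{(-\infty,0)}$ is locally integrable and decays exponentially at $\pm\infty$. So the identity extends to $\zeta=i\xi$, and
\begin{equation}\label{FT}
\int_\R(H(\tau)-1)\,e^{2i\xi\tau}d\tau=\frac{\operatorname{Im}R(i\xi)}\xi,\qquad\xi>0 .
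\end{equation}
As $\xi\to0$, the right-hand side tends to $R'(0)=D$.

Fix $\xi>0$ and put $\vartheta(p)=\arctan(\xi/p)=\int_p^\infty\frac{\xi\,dr}{r^2+\xi^2}$. By the product formula for $\Gamma$, an argument of $R(i\xi)$ is
\[
\Phi=\sum_{j\ge0}\big[\vartheta(j+a)+\vartheta(j+b)-\vartheta(j+1)-\vartheta(j+a+b)\big].
\]
Since $\vartheta$ is convex on $[0,\infty)$, the $j$th term is at most $\vartheta(j)-\vartheta(j+1)$. Hence $\Phi\le\pi/2$, and it remains to show that $\Phi\ge0$ when $D\ge0$.

Let $N_p(r)$ be the number of integers $j\ge0$ with $j+p\le r$, and let $N=N_a+N_b-N_1-N_{a+b}$. The corresponding partial sums in $j$ are uniformly bounded and vanish near $r=0$. Using the series for $\psi$, we get
\[
\frac\Phi\xi=\int_0^\infty\frac{N(r)}{r^2+\xi^2}\,dr,\qquad D=\int_0^\infty\frac{N(r)}{r^2}\,dr .
\]
These expressions are symmetric in $a$ and $b$, so assume $a\le b$. The function
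\[
D=D(a,b)=\psi(1)+\psi(a+b)-\psi(a)-\psi(b)
\]
decreases in each variable, and $D(2,2)=-\frac16$. Thus $D\ge0$ forces $a<2$.

If $a\le1$, then $N_a\ge N_1$ and $N_b\ge N_{a+b}$, so $N\ge0$. Let $1<a<2$. For $r<b$ we have $N=N_a-N_1\le0$. For $r\ge b$,
\[
N_b-N_{a+b}\ge N_b-N_{b+1}=1\ge N_1-N_2\ge N_1-N_a,
\]
so that $N\ge0$. Since $r^2/(r^2+\xi^2)$ increases with $r$, it follows that
\[
\frac\Phi\xi\ge\frac{b^2}{b^2+\xi^2}\,D\ge0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{sphere}
Let $\alpha>2$. Then $H\ge H(0)$ on $\R$ if and only if $(\alpha-4)(a-1)\ge2$.
\end{lemma}

\begin{proof}
For $\tau>0$ put $x=\cosh\tau$ and
\[
J_l=\int_{-1}^1(x-s)^{-a-l}(1-s^2)^{\frac d2-1}ds .
\]
The function $H$ is a constant multiple of $J_0\cosh a\tau$. With primes denoting derivatives in $\tau$, we have
\[
\frac{H'}H=P-p,\qquad P=a\tanh a\tau,\qquad p=-\frac{J_0'}{J_0}=a\sinh\tau\,\frac{J_1}{J_0} .
\]
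Both $p$ and $P$ are positive and tend to $a$ as $\tau\to\infty$.

As $\tau\to0$, we have $P/\tau\to a^2$. By the beta integral, $p/\tau$ tends to $a(a+\alpha-2)/(\alpha-3)$ if $\alpha>3$, and to $\infty$ otherwise. Hence $H\ge H(0)$ requires $a+\alpha-2\le a(\alpha-3)$, which is the stated condition.

Conversely, assume this condition. As $\alpha>2$ and $a>0$, it implies $a>1$. Integrating the $s$-derivative of $(x-s)^{-a-1}(1-s^2)^{d/2}$ over $[-1,1]$, we obtain
\[
(a+1)(1-x^2)J_2+(3-\alpha)\,xJ_1+(a+\alpha-2)J_0=0 .
\]
This is the equation $J_0''=(\alpha-2)\coth\tau\,J_0'+a(a+\alpha-2)J_0$. Equivalently, $p'=\mathcal R(p)$, where
\[
\mathcal R(v)=v^2-a^2+(\alpha-2)(v\coth\tau-a).
\]
On the other hand,
\[
\mathcal R(P)-P'=\frac a{\cosh^2a\tau}\Big[(\alpha-2)\,\frac{\cosh a\tau\,\sinh((a-1)\tau)}{\sinh\tau}-2a\Big].
\]
Since $\cosh a\tau\ge\tau^{-1}\sinh\tau$ and $\sinh((a-1)\tau)\ge(a-1)\tau$, the bracket is at least $(\alpha-2)(a-1)-2a=(\alpha-4)(a-1)-2\ge0$. Therefore
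\[
(p-P)'\ge\big(p+P+(\alpha-2)\coth\tau\big)(p-P).
\]
If $p-P$ were positive at some point, it would increase from there on and could not tend to $0$. Hence $p\le P$, and the even function $H$ is non-decreasing on $[0,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
The equality $\fc_h=\fc$ is Lemma \ref{indep}. For the uniform distribution $\pi$ on $[0,L]$, Lemma \ref{fourier} gives, as $L\to\infty$,
\[
\iint H\,d\pi\,d\pi=1+\frac1L\int_\R\Big(1-\frac{|\tau|}L\Big)_+(H-1)\,d\tau=1+\frac{D+o(1)}L .
\]
Thus $\lambda\le1$ in all cases, and $\lambda<1$ if $D<0$.

If $\alpha\le2$, then \eqref{wmp} holds with $c=1$ by Frostman's maximum principle \cite[Theorem 1.10]{L}. By Lemma \ref{compare} and \eqref{easy}, $1\le1/\fc\le\lambda\le1$. Together with Lemma \ref{radial}, this proves \eqref{var} for all $\alpha$.

$(i)$ We have shown that $\fc\ge1$, that $\fc>1$ if $D<0$, and that $\fc=1$ if $\alpha\le2$. Let $\alpha>2$ and $D\ge0$. By Lemma \ref{fourier}, the continuous function $H-1$ is positive definite. Hence $\lambda\ge1$, and $\fc=1$.

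If $b\le1$, then $D\ge D(a,1)=1/a>0$, and similarly if $a\le1$. If $n\le7$, the concavity of $\psi$ and the monotonicity of $D$ give
\[
D(a,b)\ge D\Big(\frac n4,\frac n4\Big)\ge D\Big(\frac74,\frac74\Big)=\frac25+4\log2-\pi>0 .
\]

$(ii)$ For $\alpha>2$ the function $|e_1-\cdot|^{\alpha-n}$ is strictly superharmonic. So its spherical mean $V$ is strictly decreasing, with $V(-\infty)=1$. Hence $H>V(0)$ on $\R$ and $H(\pm\infty)=1>V(0)$, which gives $\lambda\ge\inf H>V(0)$. The potential of the measure $d\theta$ equals $V(0)$ on $\Sp$ and $1$ at the origin. Therefore
\[
\fb\ge1/V(0)>\fc .
\]

Measures with one or two equal atoms show that
\begin{equation}\label{bounds}
\inf H\le\lambda\le\tfrac12\big(H(0)+\inf H\big).
\end{equation}
Thus a point mass is extremal exactly when $H\ge H(0)$. By Lemma \ref{sphere}, this means $(\alpha-4)(n-\alpha-2)\ge4$. In that case $\fc=1/(2V(0))\le\fb/2$, and equality holds by Lemma \ref{compare}. Finally, the beta integral and the duplication formula give
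\[
V(0)=4^{-a}\,\frac{\Gamma(\frac d2-a)\,\Gamma(d)}{\Gamma(\frac d2)\,\Gamma(d-a)}=\frac{\Gamma(\frac n2)\,\Gamma(\alpha-1)}{\Gamma(\frac\alpha2)\,\Gamma(\frac{n+\alpha}2-1)},
\]
which proves \eqref{closed}.
\end{proof}

\begin{rmk}\label{last}
Let $\alpha=2m\ge4$. We have $D(\frac32,2)=\frac1{15}$, while $D(2,2)<0$ and $D(\frac32,3)<0$. So $\fc=1$ exactly when $n\le2m+2$ or $(m,n)=(2,7)$. For $(-\Delta)^3$ and $n\ge10$, formula \eqref{closed} gives $\fc=n(n+2)/96$.

For $\Delta^2$ in $\R^8$, with $r=e^{-|\tau|}$, the mean value formula for biharmonic functions gives $V(-|\tau|)=1-r^2/2$. Hence
\[
H=(1+r^4)\Big(1-\frac{r^2}2\Big)=1-\frac{r^2}2(1-r^2)^2 .
\]
Here $H(0)=1$ and $\inf H=\frac{25}{27}$, so \eqref{bounds} yields $\frac{27}{26}\le\fc\le\frac{27}{25}$, while $\fb\ge1/V(0)=2$.
\end{rmk}

\end{document}
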